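\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\domdim}{\operatorname{domdim}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\Z}{\mathbb{Z}}
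\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\tPP}{\widetilde{\mathsf{P}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bR}{\mathbf{R}}

\begin{document}

\title{Homological dimensions of total preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10, 16E10}
\keywords{total preprojective algebra, higher Auslander algebra, dominant dimension, global dimension, $\tau_d$-finite algebra}

\begin{abstract}
Chan, Iyama and Marczinzik proved that the total $(d+1)$-preprojective algebra $\Psi$ of a $d$-representation-finite algebra satisfies $\gldim\Psi\le d+2\le\domdim\Psi$. We prove that the opposite inequalities hold for every $\tau_d$-finite algebra $\Lambda$ of global dimension $d$, and that $\domdim\Psi=d+2$ forces $\Lambda$ to be $d$-representation-finite. In particular, $\Psi$ is a higher Auslander algebra if and only if $\Lambda$ is $d$-representation-finite. For every $d$, we also determine all values taken by each of the two dimensions. For $d\ge3$, the dominant dimension takes every value from $0$ to $d+2$, and the global dimension takes every value from $d+2$ on, including $\infty$.
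\end{abstract}

\maketitle

\section{Our results}

Geiss, Leclerc and Schr\"oer \cite{GLS} constructed a $2$-cluster tilting module over the preprojective algebra of a Dynkin quiver and described its endomorphism algebra. Iyama and Oppermann \cite{IO} extended the existence of such a module to higher preprojective algebras of $d$-representation-finite algebras, see also \cite{Y}. Chan, Iyama and Marczinzik \cite{CIM} identified the resulting higher Auslander algebras with orbit algebras, which they call total preprojective algebras. We refer to \cite{CIM2} for a survey, and to \cite{KW,W} for related work on relative Calabi-Yau completions. Total preprojective algebras are defined for all $\tau_d$-finite algebras, and this paper studies their homological dimensions in that generality.

Throughout, $k$ is a field, $D=\Hom_k(-,k)$, $\otimes=\otimes_k$, and $d$ is a positive integer. Apart from the dg algebras and dg modules of Section \ref{section join}, algebras are finite dimensional over $k$ and modules are finitely generated right modules.

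Let $\Lambda$ be an algebra with $\gldim\Lambda\le d$, and let
\[\tau_d^-:=\Ext^d_\Lambda(D\Lambda,-):\mod\Lambda\to\mod\Lambda.\]
The algebra $\Lambda$ is \emph{$\tau_d$-finite} if $\tau_d^{-i}=0$ for $i\gg0$. It is \emph{$d$-representation-finite} if it has a $d$-cluster tilting module, and this implies that it is $\tau_d$-finite.

\begin{definition}[\cite{IO,CIM}]
Let $\Lambda$ be $\tau_d$-finite. Its \emph{$(d+1)$-preprojective algebra} and its \emph{total $(d+1)$-preprojective algebra} are the graded algebras
\[\Pi=\Pi(\Lambda):=\bigoplus_{i\ge0}\Hom_\Lambda(\Lambda,\tau_d^{-i}\Lambda)\quad\mbox{and}\quad
\Psi=\Psi(\Lambda):=\bigoplus_{i\ge0}\Hom_\Lambda(\Pi,\tau_d^{-i}\Pi),\]
with product $g\cdot f=\tau_d^{-i}(g)\circ f$ for $f$ of degree $i$. We write $\Gamma:=\Psi_0=\End_\Lambda(\Pi)$.
\end{definition}

The main theorem of \cite{CIM}, Theorem 1.6 there, gives isomorphisms
\begin{equation}\label{CIM}
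\Psi\simeq\End_\Pi(\Pi\otimes_\Lambda\Pi)\simeq T_\Gamma(\Psi_1)
\end{equation}
for every $\tau_d$-finite algebra. If $\Lambda$ is $d$-representation-finite, it also shows that $\Psi$ is a \emph{$(d+1)$-Auslander algebra}, which means $\gldim\Psi\le d+2\le\domdim\Psi$.

If $\gldim\Lambda<d$, then $\Psi=\Pi=\Lambda$, so we concentrate on the case $\gldim\Lambda=d$. Our first result gives bounds with no further hypothesis, together with a strong converse to the theorem just quoted.

\begin{theorem}\label{main}
Let $\Lambda$ be a $\tau_d$-finite algebra with $\gldim\Lambda=d$.
\begin{enumerate}[\rm(a)]
\item We have
\[\domdim\Psi\le d+2\le\idim\Psi_\Psi\le\gldim\Psi.\]
\item The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Lambda$ is $d$-representation-finite.
\item $\Psi$ is a $(d+1)$-Auslander algebra.
\item $\Pi\otimes_\Lambda\Pi$ is an $n$-cluster tilting $\Pi$-module for some $n\ge1$.
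\item $\idim\Psi_\Psi\le\domdim\Psi$.
\item $\domdim\Psi=d+2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Condition (iv) holds whenever $\Psi$ is an $n$-Auslander algebra for some $n$, or more generally a minimal Auslander-Gorenstein algebra in the sense of \cite{IS}.

The proof compares $\Psi$ with its degree zero part $\Gamma$. Put
\[\rho=\rho(\Lambda):=\inf\{i\ge1\mid\Ext^i_\Lambda(\Pi,\Pi)\neq0\}.\]

\begin{theorem}\label{comparison}
Let $\Lambda$ be a $\tau_d$-finite algebra with $\gldim\Lambda=d$.
\begin{enumerate}[\rm(a)]
\item $\gldim\Gamma\le\gldim\Psi\le\gldim\Gamma+1$.
\item $\domdim\Psi\le\domdim\Gamma+1\le\rho+2\le d+2$.
\item If $\Pi$ is self-injective, then $\domdim\Psi=\rho+2$.
\end{enumerate}
\end{theorem}

In view of \eqref{CIM}, part (a) is an estimate of a known kind for tensor algebras, see \cite{Ro,CL}; we need the more precise Lemma \ref{cone}. Parts (a) and (c) also give a proof of the implication (i)$\Rightarrow$(ii) of \cite{CIM} which avoids the description of the stable category of $\Pi$ as a cluster category.

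Our second main result lists all values of the two dimensions.

\begin{theorem}\label{range}
As $\Lambda$ runs over the $\tau_d$-finite $k$-algebras of global dimension $d$, the values of $\domdim\Psi$ and of $\gldim\Psi$ are exactly the following.
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
&\domdim\Psi&\gldim\Psi\\ \hline
d=1&3&3\\
d=2&0,\ 1,\ 4&4\\
d\ge3&0,\ 1,\ \ldots,\ d+2&d+2,\ d+3,\ \ldots,\ \infty
\end{array}\]
Each value is attained by a connected algebra $\Lambda$.
\end{theorem}

Thus, for $d\ge3$, the inequalities of Theorem \ref{main}(a) are the only restrictions on either dimension, and condition (v) cannot be weakened to $\domdim\Psi\ge d+1$. The theorem treats the two dimensions separately; for $d\ge3$ we do not determine which pairs occur.

The last column follows from a realisation theorem for arbitrary algebras.

\begin{theorem}\label{realisation}
Let $d\ge3$, and let $E$ be a non-zero algebra. There is a connected $\tau_d$-finite algebra $\Lambda$ of global dimension $d$ with $d+1$ simple modules such that $E\simeq e\Psi e$ for an idempotent $e\in\Psi$, and
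\[\gldim\Psi=\max\{d+2,\gldim E\}.\]
\end{theorem}

Iyama and Oppermann proved $\gldim\Gamma\le d+1$ under their vosnex condition, which is automatic for $d\le2$ (see Proposition \ref{IO}). By Theorems \ref{realisation} and \ref{comparison}(a), $\gldim\Gamma$ can be infinite without it, already for $d=3$ and four simple modules.

\section{Preliminaries}

\subsection{On $\tau_d$-finite algebras}
Let $\Lambda$ be $\tau_d$-finite. We recall some standard facts from \cite{I2,IO}. Let $\nu$ be the Serre functor of $\Db(\mod\Lambda)$, and $\nu_d:=\nu\circ[-d]$. For $X\in\mod\Lambda$ and $n\ge0$ we have
\[\Ho^i(\nu_d^{-1}X)=\Ext_\Lambda^{d+i}(D\Lambda,X)\quad\mbox{and}\quad\Ho^0(\nu_d^{-n}X)=\tau_d^{-n}X.\]
The algebra $\Pi$ is the tensor algebra of the bimodule $M:=\Pi_1=\Ext^d_\Lambda(D\Lambda,\Lambda)$, and $\tau_d^-=-\otimes_\Lambda M$. Hence, as $\Pi$-modules,
\begin{equation}\label{W}
W:=\Pi\otimes_\Lambda\Pi\simeq\bigoplus_{n\ge0}\Pi_{\ge n}.
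\end{equation}
We use the subcategories
\[\MM:=\add\Pi\subset\mod\Lambda\quad\mbox{and}\quad\UU:=\add\{\nu_d^n\Lambda\mid n\in\Z\}\subset\Db(\mod\Lambda).\]
Since $\Pi\simeq\bigoplus_{n\in\Z}\Hom(\Lambda,\nu_d^{-n}\Lambda)$ as graded algebras, $\UU$ is equivalent to the category of finitely generated graded projective $\Pi$-modules.

For $\tau_d:=D\Ext^d_\Lambda(-,\Lambda)$ and $X,Y\in\mod\Lambda$, there are natural isomorphisms
\begin{equation}\label{adjoint}
\Hom_\Lambda(\tau_d^-X,Y)\simeq\Hom_\Lambda(X,\tau_dY)\simeq D\Ext^d_\Lambda(Y,X).
\end{equation}
As $\tau_d\Lambda=0$, they give
\begin{equation}\label{no maps}
\Hom_\Lambda(\Pi_n,\Lambda)=0\quad\mbox{for all }n\ge1.
\end{equation}
If $\gldim\Lambda=d$, then $M\neq0$, so $\tau_dM\simeq\End_\Lambda(M)\neq0$. In this case \eqref{adjoint} gives
\begin{equation}\label{nonzero}
\Ext^d_\Lambda(M,\Lambda)\neq0\quad\mbox{and}\quad\Ext^d_\Lambda(M,\tau_dM)\neq0.
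\end{equation}

The algebra $\Lambda$ has the \emph{vosnex property} if $\Hom(\UU[i],\UU)=0$ for $1\le i\le d-2$. We will use the following results.

\begin{proposition}[\cite{I2,IO}]\label{IO}
Let $\Lambda$ be $\tau_d$-finite.
\begin{enumerate}[\rm(a)]
\item $\Lambda$ is $d$-representation-finite if and only if $D\Lambda\in\UU$ \cite[Theorem 3.1]{IO}.
\item In this case $\Pi$ is a $d$-cluster tilting $\Lambda$-module, $\gldim\Gamma\le d+1$, and $\Pi$ is self-injective \cite[Theorems 2.21, 2.23, Corollary 3.4]{IO}.
\item If $\Lambda$ has the vosnex property, then $\gldim\Gamma\le d+1$ and $\idim\Pi_\Pi\le1$. If in addition $\Pi$ is self-injective, then $\Lambda$ is $d$-representation-finite \cite[Proposition 5.7, Theorem 1.2, Corollary 3.7]{IO}.
\end{enumerate}
\end{proposition}

\subsection{Dominant dimension for endomorphism algebras of generators}
An algebra has dominant dimension at least $n$ if the first $n$ terms of the minimal injective resolution of its regular module are projective. We need M\"uller's theorem \cite{Mu} for generators which need not be cogenerators, so we include a proof.

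\begin{lemma}\label{Muller}
Let $A$ be an algebra, $G$ an $A$-module with $A\in\add G$, and $n\ge1$. Then $\domdim\End_A(G)\ge n$ if and only if the first $n$ terms of the minimal injective resolution of $G$ lie in $\add G$ and $\Ext^i_A(G,G)=0$ for $1\le i\le n-2$.
\end{lemma}

\begin{proof}
Let $B:=\End_A(G)$. The functor $\Hom_A(G,-)$ is fully faithful. It preserves injectives, because $\Hom_A(G,DA)\simeq D\Hom_A(A,G)$. Applying it to the minimal injective resolution of $G$ proves the `if' part.

The module $B$ embeds in $\Hom_A(G,I)$, where $I$ is the injective hull of $G$. So every projective-injective $B$-module has the form $\Hom_A(G,J)$ with $J\in\add G$ injective. If $\domdim B\ge n$, we therefore obtain a complex $0\to G\to J^0\to\cdots\to J^{n-1}$, with $J^i\in\add G$ injective, which becomes exact under $\Hom_A(G,-)$. It is itself exact since $A\in\add G$. Thus it is the beginning of an injective resolution of $G$, and both conditions follow.
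\end{proof}

\section{Comparison with the degree zero part}

In this section $\Lambda$ is $\tau_d$-finite with $\gldim\Lambda=d$. We regard $\Gamma$-modules as $\Psi$-modules through $\Gamma=\Psi/\Psi_{\ge1}$. The ideal $\Psi_{\ge1}$ is nilpotent, so $\Gamma$ and $\Psi$ have the same simple modules.

For $X\in\MM$, we have a projective $\Gamma$-module and a projective $\Psi$-module
\[\PP(X):=\Hom_\Lambda(\Pi,X)\quad\mbox{and}\quad\tPP(X):=\bigoplus_{i\ge0}\Hom_\Lambda(\Pi,\tau_d^{-i}X).\]
The functor $\PP$ is an equivalence from $\MM$ to the projective $\Gamma$-modules. We have $\tau_d^-\MM\subset\MM$, and there is an exact sequence of $\Psi$-modules
\begin{equation}\label{basic}
0\to\tPP(\tau_d^-X)\to\tPP(X)\to\PP(X)\to0,
\end{equation}
which is natural in $X$. In particular, $\Psi_{\ge1}$ is a projective $\Psi$-module. Also each $\Psi_i=\PP(\tau_d^{-i}\Pi)$ is a projective $\Gamma$-module.

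\begin{lemma}\label{cone}
Let $Z\in\mod\Gamma$, and let $X_\bullet$ be a complex in $\MM$ such that $\PP(X_\bullet)$ is a projective resolution of $Z$. For each simple $\Gamma$-module $S$ and each $i$, we have
\[\Ext^i_\Psi(Z,S)\simeq\Ext^i_\Gamma(Z,S)\oplus\Ho^{i-1}\Hom_\Gamma(\PP(\tau_d^-X_\bullet),S).\]
In particular, $\pdim_\Gamma Z\le\pdim_\Psi Z\le\pdim_\Gamma Z+1$.
\end{lemma}

\begin{proof}
By \eqref{basic}, the mapping cone of $\tPP(\tau_d^-X_\bullet)\to\tPP(X_\bullet)$ is a projective resolution of $Z$ over $\Psi$. This morphism has image $\tPP(X_\bullet)\Psi_{\ge1}$, so $\Hom_\Psi(-,S)$ sends it to zero. Since $\Hom_\Psi(\tPP(X),S)=\Hom_\Gamma(\PP(X),S)$, the formula follows. For the inequalities, take a minimal resolution.
\end{proof}

\begin{proposition}\label{lower}
There is a $\Psi$-module of projective dimension exactly $d+2$.
\end{proposition}

\begin{proof}
Take a projective resolution $0\to Q_d\to\cdots\to Q_0\to M\to0$ over $\Lambda$. Regard it as a complex $X_\bullet$ in $\MM$, with $X_0=M$ and $X_i=Q_{i-1}$ for $1\le i\le d+1$. The complex $\Hom_\Lambda(\Lambda,X_\bullet)$ is exact, and $\Hom_\Lambda(\Pi_{\ge1},X_\bullet)$ is concentrated in degree zero by \eqref{no maps}. Hence $\PP(X_\bullet)$ is a projective resolution of a $\Gamma$-module $Z$, and $\pdim_\Psi Z\le d+2$ by Lemma \ref{cone}.

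The functor $F:=\Ho^{d+1}\Hom_\Gamma(\PP(\tau_d^-X_\bullet),-)$ on $\mod\Gamma$ is right exact. By \eqref{adjoint} and \eqref{nonzero},
\[F(\PP(M))\simeq\Ho^d\Hom_\Lambda(\tau_d^-Q_\bullet,M)\simeq\Ho^d\Hom_\Lambda(Q_\bullet,\tau_dM)=\Ext^d_\Lambda(M,\tau_dM)\neq0.\]
So $F(S)\neq0$ for some simple module $S$, and $\Ext^{d+2}_\Psi(Z,S)\neq0$ by Lemma \ref{cone}.
\end{proof}

We turn to the dominant dimension.

\begin{proposition}\label{descent}
We have $\domdim\Psi\le\domdim\Gamma+1$.
\end{proposition}

\begin{proof}
Assume $\domdim\Psi\ge n$. If $S$ is a simple $\Psi$-module whose injective hull is not projective, then $\Ext^i_\Psi(S,\Psi)=0$ for $i\le n-1$. As $\Psi_{\ge1}$ is projective, this implies $\Ext^i_\Psi(S,\Gamma)=0$ for $i\le n-2$. So in the minimal injective resolution
\[0\to\Gamma\to J^0\to J^1\to\cdots\]
over $\Psi$, the terms $J^0,\ldots,J^{n-2}$ are projective.

We may take this to be the minimal graded injective resolution, with $\Gamma$ in degree zero. The graded injective hull of a module concentrated in non-positive degrees is again concentrated in non-positive degrees. Hence each $J^i$ is a sum of modules $D(\Psi e)$, with $e\in\Gamma$ idempotent, shifted so that their socles lie in non-positive degrees. The degree zero part of such a summand is $D(\Gamma e)$ or zero. Therefore the degree zero parts $(J^i)_0$ form an injective resolution of $\Gamma$ over $\Gamma$. For $i\le n-2$ they are projective over $\Gamma$, since all $\Psi_j$ are. Thus $\domdim\Gamma\ge n-1$.
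\end{proof}

With these preparations, we can prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{comparison}]
(a) Apply Lemma \ref{cone} to the simple modules.

(b) The three inequalities follow from Proposition \ref{descent}, from Lemma \ref{Muller} for the $\Lambda$-module $\Pi$, and from \eqref{nonzero}, respectively.

(c) All injective $\Pi$-modules lie in $\add W$. By (b), \eqref{CIM} and Lemma \ref{Muller}, it is enough to show that $\Ext^i_\Pi(W,W)=0$ for $1\le i\le\rho$.

Since $D\Pi\in\add\Pi$, we have $D\Tor_j^\Lambda(\Pi,\Pi)\simeq\Ext^j_\Lambda(\Pi,D\Pi)=0$ for $1\le j\le\rho-1$. So a projective resolution $Q_\bullet$ of the $\Lambda$-module $\Pi$ gives an exact sequence
\[Q_\rho\otimes_\Lambda\Pi\to\cdots\to Q_0\otimes_\Lambda\Pi\to W\to0.\]
Hence $\Ext^j_\Pi(W,-)\simeq\Ext^j_\Lambda(\Pi,-)$ as functors on $\mod\Pi$, for $0\le j\le\rho-1$. For each $n\ge0$, the sequence
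\[0\to\Pi_{\ge n}\to\Pi\to\Pi/\Pi_{\ge n}\to0\]
splits over $\Lambda$. Thus $\Ext^j_\Pi(W,\Pi)\to\Ext^j_\Pi(W,\Pi/\Pi_{\ge n})$ is surjective for these $j$, and $\Ext^{j+1}_\Pi(W,\Pi_{\ge n})$ embeds in $\Ext^{j+1}_\Pi(W,\Pi)=0$. The claim follows by \eqref{W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The first inequality is part of Theorem \ref{comparison}(b). The module $Z$ of Proposition \ref{lower} satisfies $\Ext^{d+2}_\Psi(Z,\Psi)\neq0$, which gives the second. The third is clear.

(b) Assume (i). By Proposition \ref{IO}(b) and \eqref{nonzero}, we have $\rho=d$, so Theorem \ref{comparison}(a)(c) gives (ii). Moreover $W$ is a generator-cogenerator, so it is $(d+1)$-cluster tilting by the Auslander correspondence \cite{I1}; see also \cite[Proposition 2.5]{CIM}. This gives (iii).

Clearly (ii) implies (iv). Also (iii) implies (iv), since the endomorphism algebra of an $n$-cluster tilting module is an $n$-Auslander algebra \cite{I1}. By (a), condition (iv) implies (v).

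Finally assume (v). By Proposition \ref{descent}, we have $\domdim\Gamma\ge d+1$. By Lemma \ref{Muller}, $\Ext^i_\Lambda(\MM,\MM)=0$ for $1\le i\le d-1$, and all terms $I^0,\ldots,I^d$ of the minimal injective resolution of $\Lambda$ lie in $\MM$. Each simple $\Lambda$-module $S$ satisfies $\Ext^i_\Lambda(S,\Lambda)\neq0$ for $i=\pdim S$, so its injective hull is a summand of $I^i$. Therefore $D\Lambda\in\MM$.

Let $X\in\MM\cap\UU$ be indecomposable. Since $\Ext^i_\Lambda(D\Lambda,X)=0$ for $1\le i\le d-1$, the complex $\nu_d^{-1}X$ has cohomology only in degrees $-d$ and $0$. As $\gldim\Lambda=d$, it is the direct sum of its two shifted cohomology modules. It is also indecomposable, so $\tau_d^-X$ is either zero or isomorphic to $\nu_d^{-1}X$. In both cases $\tau_d^-X\in\MM\cap\UU$. Starting from the projective modules, we obtain $\MM\subset\UU$ by induction. Thus $D\Lambda\in\UU$, and (i) follows from Proposition \ref{IO}(a).
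\end{proof}

Under the vosnex property, most of the values allowed by Theorem \ref{main}(a) do not occur.

\begin{corollary}\label{vosnex}
If $\Lambda$ has the vosnex property, for instance if $d\le2$, then $\gldim\Psi=d+2$ and $\domdim\Psi\in\{0,1,d+2\}$.
\end{corollary}

\begin{proof}
The first claim follows from Proposition \ref{IO}(c) and Theorems \ref{comparison}(a) and \ref{main}(a). By Proposition \ref{IO}(c), the minimal injective resolution of the $\Pi$-module $\Pi$ has the form $0\to\Pi\to J^0\to J^1\to0$. If $\domdim\Psi\ge2$, then $J^1\in\add W$ by Lemma \ref{Muller}. By \eqref{W}, the injective module $J^1$ embeds in a free module, so it is projective. The resolution splits, and $\Pi$ is self-injective. Then $\Lambda$ is $d$-representation-finite by Proposition \ref{IO}(c), so $\domdim\Psi=d+2$.
\end{proof}

\section{Realisation of global dimensions}

In this section we fix $d\ge3$ and a non-zero algebra $E$, with generators $x_1,\ldots,x_m$, where $m\ge1$.

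Let $K$ be the path algebra of the quiver with two vertices and $m+1$ parallel arrows. We use the classical exact and fully faithful functor (compare \cite{B})
\[\mod E\to\mod K,\quad Z\mapsto X_Z,\]
where the representation $X_Z$ has $Z$ at both vertices and the arrows act by $1,x_1,\ldots,x_m$. The first arrow acts bijectively on every summand of $X_Z$, while the indecomposable injective $K$-modules have dimension vectors $(1,0)$ and $(m+1,1)$. So $X_Z$ has no non-zero injective summand. As $K$ is hereditary, we get $\Hom_K(DK,X_Z)=0$.

The \emph{one-point coextension} of an algebra $A$ by a module $X$ is $[X]A:=\left(\begin{smallmatrix}A&DX\\0&k\end{smallmatrix}\right)$. It has one new simple module $S$, which is projective and whose injective hull $I$ satisfies $I/S\simeq X$. Injective $A$-modules remain injective over $[X]A$. Define
\[\Lambda_1:=[X_E]K,\qquad\Lambda_j:=[S_{j-1}]\Lambda_{j-1}\quad(2\le j\le d-1),\qquad\Lambda:=\Lambda_{d-1},\]
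where $S_j$ is the new simple module of $\Lambda_j$. Then $\Lambda$ is connected and has $d+1$ simple modules. If $I_j$ denotes the injective hull of $S_j$, we have exact sequences of $\Lambda$-modules
\begin{equation}\label{chain}
0\to S_1\to I_1\to X_E\to0,\qquad0\to S_j\to I_j\to S_{j-1}\to0\quad(2\le j\le d-1).
\end{equation}
All $K$-modules have injective dimension at most one over $\Lambda$, and $X_E$ is not injective. Hence $\idim S_j=j+1$ and $\gldim\Lambda=d$.

\begin{lemma}\label{Y}
The functor $\mod E\to\mod\Lambda$, $Z\mapsto Y_Z:=\Ext^1_\Lambda(D\Lambda,X_Z)$, is exact and fully faithful.
\end{lemma}

\begin{proof}
We have $\Hom_\Lambda(DK,X_Z)=0$ and $\Hom_\Lambda(I_j,X_Z)=0$ for $j\ge2$, while
\[\Hom_\Lambda(I_1,X_Z)=\Hom_K(X_E,X_Z)=Z.\]
So the module $N_Z:=\Hom_\Lambda(D\Lambda,X_Z)$ lies in $\add S_1$ and is an exact functor of $Z$. Since $\Ext^2_\Lambda(D\Lambda,X_Z)=0$, the long exact sequence shows that $Z\mapsto Y_Z$ is exact.

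For $Z'\in\mod E$, truncation gives a triangle
\[N_{Z'}[1]\to\nu^{-1}X_{Z'}[1]\to Y_{Z'}\to N_{Z'}[2].\]
The module $X_Z$ has an injective resolution by $K$-modules, so
\[\Hom(\nu^{-1}X_Z,S_1[i])\simeq D\Hom(S_1[i],X_Z)=0\quad\mbox{for all }i\in\Z.\]
Therefore
\[\Hom_E(Z,Z')\simeq\Hom(\nu^{-1}X_Z[1],\nu^{-1}X_{Z'}[1])\simeq\Hom(\nu^{-1}X_Z[1],Y_{Z'})\simeq\Hom_\Lambda(Y_Z,Y_{Z'}).\]
The composite is the map induced by the functor.
\end{proof}

\begin{lemma}\label{Pi}
We have $\tau_d^-\Lambda\simeq Y_E$, and $\tau_d^-Y_Z=0$ for all $Z\in\mod E$.
\end{lemma}

\begin{proof}
A module without the composition factor $S_{d-1}$ has injective dimension less than $d$, so $\tau_d^-$ annihilates it. Since $d\ge3$, the only indecomposable projective modules with this composition factor are $S_{d-1}$ and the projective cover of $S_{d-2}$. The latter is the injective module $I_{d-1}$. Hence \eqref{chain} gives
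\[\tau_d^-\Lambda=\Ext^d_\Lambda(D\Lambda,S_{d-1})\simeq\Ext^1_\Lambda(D\Lambda,X_E)=Y_E.\]
The multiplicity of $S_{d-1}$ in $Y_Z$ is the dimension of $\Ext^1_\Lambda(I_{d-1},X_Z)$, which is zero because $I_{d-1}$ is projective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realisation}]
By Lemma \ref{Pi}, $\Lambda$ is $\tau_d$-finite and $\Pi\simeq\Lambda\oplus Y_E$ as $\Lambda$-modules. Let $e\in\Gamma$ be the idempotent of the second summand. Then $e\Psi e=\End_\Lambda(Y_E)\simeq E$ by Lemmas \ref{Y} and \ref{Pi}. By \eqref{no maps}, $\Gamma$ is a triangular matrix algebra with diagonal entries $\Lambda$ and $E$. So $\Lambda$-modules and $E$-modules are $\Gamma$-modules, and every simple $\Gamma$-module is of one of these two kinds.

For a projective $\Lambda$-module $Q$, we have $\PP(Q)=Q$. So each $\Lambda$-module has projective dimension at most $d$ over $\Gamma$, and at most $d+1$ over $\Psi$.

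For $Z\in\mod E$, Lemma \ref{Y} gives a natural exact sequence of $\Gamma$-modules
\[0\to Y_Z\to\Hom_\Lambda(\Pi,Y_Z)\to Z\to0,\]
so the middle term is an exact functor of $Z$. Let $L_\bullet$ be a minimal projective resolution of $Z$ over $E$, and $Q_\bullet$ one of $Y_Z$ over $\Lambda$. Then $\PP(Q_\bullet)$ and $\PP(Y_{L_\bullet})$ are projective resolutions of the first two terms. A mapping cone gives a projective resolution $\PP(V_\bullet)$ of the $\Gamma$-module $Z$, with $V_i=Y_{L_i}\oplus Q_{i-1}$. By Lemma \ref{Pi}, we have $\tau_d^-V_i=0$ for $i>d+1$. Lemma \ref{cone} now gives
\[\pdim_\Psi Z\le\max\{d+2,\pdim_EZ\}.\]
Thus $\gldim\Psi\le\max\{d+2,\gldim E\}$.

Conversely, multiplication by $e$ is exact and sends projective $\Gamma$-modules to projective $E$-modules, by \eqref{no maps}. Hence $\pdim_EZ\le\pdim_\Gamma Z\le\pdim_\Psi Z$. Together with Theorem \ref{main}(a), this gives the opposite inequality.
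\end{proof}

\section{Joins of higher representation-finite algebras}\label{section join}

To obtain dominant dimensions close to $d+2$, we need algebras to which Theorem \ref{comparison}(c) applies. We work in the following setting.
\begin{enumerate}[$\bullet$]
\item $A$ and $B$ are given by connected acyclic quivers with admissible relations.
\item $A$ is $a$-representation-finite and $B$ is $b$-representation-finite, where $a,b\ge1$.
\item $\nu_a^{-1}A$ and $\nu_b^{-1}B$ have cohomology only in degree zero.
\end{enumerate}

\begin{definition}
Give $R:=\Pi(A)\otimes\Pi(B)$ the total grading. The \emph{join} of $A$ and $B$ is the connected algebra
\[A*B:=\begin{pmatrix}R_0&R_1\\0&R_0\end{pmatrix}.\]
\end{definition}

The idea behind this definition is that Gorenstein parameters of Calabi-Yau algebras add under tensor products, see \cite[Proposition 4.1]{T}. The passage from a graded algebra to such a triangular algebra is the Beilinson construction of Minamoto and Mori \cite{MM}, developed for dg algebras by Hanihara \cite{H}. The next proof follows their method.

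\begin{proposition}\label{join}
Let $\Lambda:=A*B$ and $d:=a+b+1$. Then $\Lambda$ is $\tau_d$-finite, $\gldim\Lambda=d$, and $\Pi(\Lambda)$ is self-injective. For $n\ge1$ and $p\in\Z$, there is an isomorphism of vector spaces
\begin{equation}\label{cohomology}
\Ho^p(\nu_d^{-n}\Lambda)\simeq\Ho^p(\bR_{2n-1}\oplus\bR_{2n}^{\oplus2}\oplus\bR_{2n+1}),\quad\mbox{where}\quad\bR_t\simeq\bigoplus_{\substack{i+j=t\\ i,j\ge0}}\nu_a^{-i}A\otimes\nu_b^{-j}B.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Theta_A$ be a bounded complex of finitely generated projective $A$-bimodules representing $\RHom_A(DA,A)[a]$, and let $\bA:=T_A(\Theta_A)$ be the Calabi-Yau completion \cite{K2}. Define $\Theta_B$ and $\bB$ in the same way, and put $\bR:=\bA\otimes\bB$. We call the total tensor degree the \emph{weight}. The part $\bR_t$ of weight $t$ is the complex in \eqref{cohomology}. We have $\Ho^0\bR=R$ and $\Ho^p\bR=0$ for $p>0$. Put $C:=\bR_0=A\otimes B$. We work in the derived category $\mathcal D$ of weight-graded dg $\bR$-modules, with weight shift $Z(1)_t=Z_{t+1}$.

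\emph{Step 1: the module $C$.} Consider the exact sequence
\begin{equation}\label{tensor sequence}
0\to\Theta_A\otimes_A\bA(-1)\to\bA\to A\to0.
\end{equation}
It identifies $\RHom(A,\bA(j))$, taken over weight-graded dg $\bA$-modules, with the cocone of $\bA_j\to\RHom_A(\Theta_A,\bA_{j+1})$. For $j\ge0$ this map is the unit of an adjoint equivalence, so the cocone vanishes. It also vanishes for $j<-1$. For $j=-1$ it is $\RHom_A(\Theta_A,A)[-1]\simeq DA[-a-1]$. The same holds for $B$, so the K\"unneth formula gives isomorphisms of left $C$-modules
\begin{equation}\label{Gorenstein}
\Hom_{\mathcal D}(C,\bR(j)[p])\simeq\begin{cases}DC&\mbox{if }(j,p)=(-2,d+1),\\0&\mbox{otherwise.}\end{cases}
\end{equation}
Tensoring \eqref{tensor sequence} with its counterpart for $B$ gives an exact sequence
\begin{equation}\label{Koszul}
0\to(\Theta_A\otimes\Theta_B)\otimes_C\bR(-2)\to\bR_1\otimes_C\bR(-1)\to\bR\to C\to0.
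\end{equation}
In particular, $\mathcal F:=\thick\{C(j)\mid j\in\Z\}$ is contained in $\mathcal P:=\thick\{\bR(j)\mid j\in\Z\}$. Let $\QQ$ be the idempotent completion of $\mathcal P/\mathcal F$, and let $\OO(j)\in\QQ$ be the image of $\bR(j)$.

\emph{Step 2: morphisms in $\QQ$.} For $t\ge0$ we have $\bR_{\ge t}/\bR_{\ge t+1}\in\thick C(-t)$. Moreover, if $Z\in\mathcal F$, then $\Hom_{\mathcal D}(\bR_{\ge t},Z)=0$ for $t\gg0$, because the cohomology of $Z$ lies in finitely many weights. Hence
\[\Hom_\QQ(\OO,\OO(j)[p])=\varinjlim_{t\ge0}\Hom_{\mathcal D}(\bR_{\ge t},\bR(j)[p]).\]
By \eqref{Gorenstein}, the transition map from $t$ to $t+1$ is bijective unless $t+j=-2$. So the limit is attained at $t=0$ if $j\ge-1$, and at $t=1$ if $j=-2$. This gives
\begin{align}
\Hom_\QQ(\OO,\OO(j)[p])&\simeq\Ho^p(\bR_j)\quad\mbox{for }j\ge-1,\label{positive}\\
\Hom_\QQ(\OO,\OO(-2)[p])&\simeq\begin{cases}DC&\mbox{if }p=d,\\0&\mbox{otherwise.}\end{cases}\label{negative}
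\end{align}
The isomorphisms \eqref{positive} are induced by the quotient functor, so they respect composition. The isomorphism \eqref{negative} is one of left modules over $\End_\QQ(\OO(-2))=C$.

Since $\Theta_A\otimes\Theta_B$ is a tilting complex over $C$, the first term of \eqref{Koszul} generates the same thick subcategory as $\bR(-2)$. The second term lies in $\thick\bR(-1)$. It follows that any two consecutive objects $\OO(j)$ and $\OO(j+1)$ generate $\QQ$. Our assumptions imply that $\bR_1$ has cohomology only in degree zero. So $T:=\OO\oplus\OO(-1)$ is a tilting object with endomorphism algebra $\Lambda$, by \eqref{positive}. The category $\QQ$ is algebraic, and the triangular algebra $\Lambda$ has finite global dimension. By Keller's tilting theorem \cite{K1}, there is a triangle equivalence $\QQ\simeq\Db(\mod\Lambda)$ sending $T$ to $\Lambda$.

\emph{Step 3: the Serre functor.} By \eqref{negative}, the right $C$-module
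\[\Hom_\QQ(\OO(-2)[d],\nu\OO)\simeq D\Hom_\QQ(\OO,\OO(-2)[d])\]
is free of rank one. Let $f:\OO(-2)[d]\to\nu\OO$ be a generator. By \eqref{positive} and \eqref{negative}, the map $\Hom_\QQ(\OO(-2)[p],f)$ is bijective for all $p$. So is $\Hom_\QQ(\OO(-1)[p],f)$, since its source and target vanish. As $\OO(-2)$ and $\OO(-1)$ generate $\QQ$, the morphism $f$ is invertible. Applying weight shifts, we obtain
\[\nu_d^{-1}\OO(j)\simeq\OO(j+2)\quad\mbox{for all }j\in\Z.\]
Thus $\Ho^p(\nu_d^{-n}\Lambda)\simeq\Hom_\QQ(T,T(2n)[p])$, and \eqref{cohomology} follows from \eqref{positive}.

Taking $n=1$, we see that $\Ext^i_\Lambda(D\Lambda,\Lambda)$ is zero for $i>d$ and non-zero for $i=d$. So $\gldim\Lambda=d$. Since $R$ is finite dimensional, the case $p=0$ shows that $\Lambda$ is $\tau_d$-finite.

\emph{Step 4: self-injectivity.} By Step 3, we have $\UU=\add\{\OO(j)\mid j\in\Z\}$. For $j\le-2$, Serre duality gives $\Hom_\QQ(\OO,\OO(j))\simeq D\Ho^d(\bR_{-2-j})=0$. With \eqref{positive}, this shows that $\UU$ is equivalent to the category of finitely generated graded projective $R$-modules. So $\Pi(\Lambda)$ and $R$ have equivalent categories of graded modules. The algebra $R$ is self-injective by Proposition \ref{IO}(b), and hence so is $\Pi(\Lambda)$.
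\end{proof}

The following observation will allow us to take tensor products of joins with other algebras.

\begin{lemma}\label{two step}
Let $\Lambda$ be a basic $\tau_d$-finite algebra such that $\Pi$ is self-injective, $\Pi_2=0$ and $\Hom_\Lambda(D\Lambda,\Lambda)=0$. Then $D\Pi\simeq\Pi(1)$ as graded $\Pi$-modules.
\end{lemma}

\begin{proof}
The graded module $D\Pi$ is projective and concentrated in degrees $-1$ and $0$. So it has the form $(Q\otimes_\Lambda\Pi)(1)\oplus(Q'\otimes_\Lambda\Pi)$ with $Q$ and $Q'$ projective over $\Lambda$. Then $Q'$ is a summand of $(D\Pi)_0=D\Lambda$, so $Q'=0$. As $\Pi$ is basic, $Q\simeq\Lambda$.
\end{proof}

\section{Examples}

\subsection{Dominant dimensions from $3$ to $d+2$}
Let $H$ and $L$ be the path algebras of the quivers
\[1\to2\leftarrow3\qquad\mbox{and}\qquad1\to2\to3\to4\leftarrow5\leftarrow6\leftarrow7,\]
respectively. Their Auslander-Reiten quivers show the following, see also \cite{HI}.
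\begin{enumerate}[$\bullet$]
\item $\nu_1^{-1}H\simeq DH$, so $\nu_1^{-2}H\simeq H[1]$.
\item $\nu_1^{-i}L$ is a module for $0\le i\le3$, and $\nu_1^{-3}L\simeq DL$, so $\nu_1^{-4}L\simeq L[1]$.
\end{enumerate}
The algebra $H^{\otimes b}$ has global dimension $b$, and $\nu_b^{-i}(H^{\otimes b})\simeq(\nu_1^{-i}H)^{\otimes b}$. The same holds for $L^{\otimes b}$. Both are therefore $b$-representation-finite, as shown in \cite{HI}, and they satisfy the assumptions of Section \ref{section join}. In particular, $\Psi(H^{\otimes d})$ has dominant dimension and global dimension $d+2$.

\begin{proposition}\label{large}
Let $d\ge3$ and $1\le r\le d-1$, and put
\[\Lambda:=\begin{cases}L*L^{\otimes(d-2)}&\mbox{if }r=1,\\
(H*H^{\otimes(d-r)})\otimes H^{\otimes(r-2)}&\mbox{if }r\ge2.\end{cases}\]
Then $\Lambda$ is connected and $\tau_d$-finite, $\gldim\Lambda=d$, and $\domdim\Psi=r+2$.
\end{proposition}

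\begin{proof}
Let $r=1$. By Proposition \ref{join} and Theorem \ref{comparison}(c), we only need to show $\rho=1$. The complex $\bR_t$ has cohomology only in degree zero for $t\le3$, whereas $\Ho^{-1}(\bR_4)\neq0$. By \eqref{cohomology}, we have $\nu_d^{-1}\simeq-\otimes^{\mathrm L}_\Lambda M$ and
\[\Tor_1^\Lambda(M,M)\simeq\Ho^{-1}(\nu_d^{-2}\Lambda)\neq0.\]
Hence $\Ext^1_\Lambda(\Pi,D\Pi)\simeq D\Tor_1^\Lambda(\Pi,\Pi)\neq0$. Since $D\Pi\in\add\Pi$, we get $\rho=1$.

Let $r\ge2$. Put $b:=d-r$ and $\Lambda':=H*H^{\otimes b}$, so that $\gldim\Lambda'=b+2$. The summand of $\bR_t$ indexed by $(i,j)$ has cohomology exactly in degree $-\lfloor i/2\rfloor-b\lfloor j/2\rfloor$. So \eqref{cohomology} gives $\Pi(\Lambda')_2=0$ and
\begin{equation}\label{Ext pattern}
\Ext^i_{\Lambda'}(D\Lambda',\Lambda')\neq0\iff i\in\{2,\,b+1,\,b+2\}.
\end{equation}
Thus Lemma \ref{two step} applies to $\Lambda'$. It also applies to $H$.

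The algebra $\Lambda=\Lambda'\otimes H^{\otimes(r-2)}$ has global dimension $(b+2)+(r-2)=d$. By the K\"unneth formula, its $(d+1)$-preprojective algebra is the Segre product
\[\Pi=\bigoplus_{n\ge0}\Pi(\Lambda')_n\otimes(\Pi(H)_n)^{\otimes(r-2)}.\]
So $\Pi_2=0$, and the isomorphisms of Lemma \ref{two step} for the factors give $D\Pi\simeq\Pi(1)$. Hence $\Pi$ is self-injective, and $\Pi\simeq\Lambda\oplus D\Lambda$ as $\Lambda$-modules. Since $\RHom_H(DH,H)\simeq DH[-1]$, we obtain for $i\ge1$
\[\Ext^i_\Lambda(\Pi,\Pi)\simeq\Ext^i_\Lambda(D\Lambda,\Lambda)\simeq\Ext_{\Lambda'}^{i-r+2}(D\Lambda',\Lambda')\otimes(DH)^{\otimes(r-2)}.\]
By \eqref{Ext pattern}, we have $\rho=r$. Theorem \ref{comparison}(c) completes the proof.
\end{proof}

\subsection{Dominant dimensions $0$, $1$ and $2$}
Here we identify modules with representations of a quiver. We write $P_i$, $I_i$ and $S_i$ for the indecomposable projective, indecomposable injective and simple $\Lambda$-modules at the vertex $i$. The symbol $(i,j,\ldots)$ denotes a uniserial module with these composition factors from top to socle. Consider the following algebras, each with vertices $0,1,\ldots,d+1$.
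\begin{enumerate}[$\bullet$]
\item For $d\ge2$, let $\Lambda^{(0)}$ have the quiver $0\to1\to\cdots\to d+1$. All paths of length two other than $0\to1\to2$ are zero.
\item For $d\ge2$, let $\Lambda^{(1)}$ have the quiver formed by the paths $0\to1\to3$, $0\to2\to3$ and $3\to4\to\cdots\to d+1$. The square commutes, and all other paths of length two are zero.
\item For $d\ge3$, let $\Lambda^{(2)}$ have the quiver $0\to1\to\cdots\to d+1$. The zero relations are $0\to1\to2\to3$ and $i\to i+1\to i+2$ for $2\le i\le d-1$.
\end{enumerate}

\begin{proposition}\label{small}
For $n=0,1,2$, the algebra $\Lambda=\Lambda^{(n)}$ is $\tau_d$-finite, $\gldim\Lambda=d$, and $\domdim\Psi=n$.
\end{proposition}

\begin{proof}
The simple projective module $S_{d+1}$ has the following minimal injective resolution. We obtain $\tau_d^-S_{d+1}$ by applying $\Hom_\Lambda(D\Lambda,-)$ to the last map and taking the cokernel.
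\[\begin{array}{c|l|c}
n&\mbox{resolution of }S_{d+1}&\tau_d^-S_{d+1}\\ \hline
0&I_{d+1}\to\cdots\to I_3\to I_2\to I_1&S_1\\
1&I_{d+1}\to\cdots\to I_3\to I_1\oplus I_2\to I_0&S_0\\
2&I_{d+1}\to\cdots\to I_3\to I_2\to I_0&(0,1)
\end{array}\]
The other simple modules, the modules $P_0,\ldots,P_d$ and the module $\tau_d^-S_{d+1}$ all have injective dimension less than $d$. Hence $\gldim\Lambda=d$, $M=\tau_d^-S_{d+1}$ and $\tau_d^-M=0$.

The indecomposable summands of $W$ are therefore $P_0,\ldots,P_d$, the module $M$, and the uniserial module $N:=S_{d+1}\otimes_\Lambda\Pi$ with top $S_{d+1}$ and radical $M$. The injective hull of $S_i$ over $\Pi$ is
\[J_i:=\Hom_\Lambda(\Pi,I_i)=I_i\oplus\Hom_\Lambda(M,I_i).\]
It equals $I_i$ unless $S_i$ is a composition factor of $M$, in which case it has one additional composition factor $S_{d+1}$. We now apply Lemma \ref{Muller} to $W$.

Let $n=0$. The injective hull $J_1$ of $M$ has both $S_0$ and $S_{d+1}$ as composition factors. No indecomposable summand of $W$ has this property, so $\domdim\Psi=0$.

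Let $n=1$. The injective hulls of the summands of $W$ are $J_0=N$ and $I_3,\ldots,I_{d+1}$, all of which lie in $\add W$. The minimal injective resolution of $P_1$ is $I_3\to I_2$, and $I_2=(0,2)\notin\add W$. So $\domdim\Psi=1$.

Let $n=2$. Then $N=J_1$, and the only non-injective indecomposable summands of $W$ are $M$ and $P_2$. Their minimal injective resolutions begin with
\[0\to M\to N\to I_{d+1}\qquad\mbox{and}\qquad0\to P_2\to I_3\to N\to J_0.\]
Here $N$, $I_{d+1}=P_d$ and $I_3=P_1$ lie in $\add W$, while $J_0=(d+1,0)$ does not. So $\domdim\Psi=2$.
\end{proof}

These examples complete the list of values.

\begin{proof}[Proof of Theorem \ref{range}]
For $d=1$, every $\tau_1$-finite algebra is hereditary and representation-finite, so both dimensions are $3$ by Theorem \ref{main}. For $d=2$ no other values occur by Corollary \ref{vosnex}, and for $d\ge3$ no other values occur by Theorem \ref{main}(a).

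For every $d$, the algebra $H^{\otimes d}$ gives the value $d+2$ for both dimensions. Proposition \ref{small} gives the dominant dimensions $0$ and $1$ for $d\ge2$, and $2$ for $d\ge3$. Proposition \ref{large} gives $3,\ldots,d+1$ for $d\ge3$.

For the remaining global dimensions, let $d\ge3$ and apply Theorem \ref{realisation}. The radical square zero algebra $E$ of a linearly oriented quiver with $g+1$ vertices gives any finite value $g\ge d+2$, and $E=k[x]/(x^2)$ gives $\infty$.
\end{proof}

\end{document}
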